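\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Gao Constant for Commutative Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao's theorem expresses the Erd\H{o}s--Ginzburg--Ziv problem for a finite abelian
group in terms of its Davenport constant. In 2014, Adhikari, Gao and Wang
conjectured the extension $E(S)\le D(S)+\kappa(S)-1$ to all finite commutative
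semigroups. We disprove this conjecture. It fails for a monoid of order $12$, and
for every exponent other than $1$ it fails by an amount proportional to $D(S)$.
We show that the error is always less than $D(S)$, and that the conjectured
formula does hold for every finite commutative ring. For long subsequences, in
semigroups whose subgroups are $p$-groups or have rank at most two, we bound the
error by $D(S)/2$, where the constant $1/2$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved in 1961 that among any $2n-1$
elements of an abelian group of order $n$, some $n$ have trivial product.
Gao \cite{Gao96} later found the exact number of elements needed, in terms of
the Davenport constant. Both problems make sense in a commutative semigroup if
one asks for terms that can be deleted without changing the product.

\begin{definition}
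Let $A$ be a sequence in a commutative semigroup $S$, with product $\pi(A)$.
A subsequence $Z\subseteq A$ is \textit{removable} if $\pi(A\setminus Z)=\pi(A)$.
(We allow $Z=A$ only if $S$ has an identity.) The sequence $A$ is
\textit{irreducible} if no nonempty subsequence is removable. We write $d(S)$ for
the greatest length of an irreducible sequence. The \textit{Davenport constant}
is $D(S)=d(S)+1$.
\end{definition}

In a group, the irreducible sequences are the zero-sum free ones. The next
definition, for $q=\kappa(S)$, is due to Adhikari, Gao and Wang \cite{AGW}.

\begin{definition}
The \textit{exponent} $\exp(S)$ of a finite commutative semigroup is the least
common multiple of the periods of its elements. An integer $q$ is
\textit{admissible} if $\exp(S)\mid q$ and $q\ge\abs S$, and $\kappa(S)$ is the
least admissible integer. For admissible $q$, let $E_q(S)$ be the least $\ell$
such that every sequence of length $\ell$ has a removable subsequence of exactly
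$q$ terms. The \textit{Gao constant} is $E(S)=E_{\kappa(S)}(S)$. Put
\[
  \delta_q(S)=E_q(S)-q-d(S),\qquad \delta(S)=\delta_{\kappa(S)}(S).
\]
\end{definition}

\begin{remark}
Terms that are removable from a subsequence of $A$ are removable from $A$. So a
sequence of length $\ell$ with no removable subsequence of $q$ terms shows that
$E_q(S)>\ell$. For a monoid, appending $q-1$ copies of $1$ to a longest
irreducible sequence gives $\delta_q(S)\ge0$.
\end{remark}

We use the following conventions.
\begin{itemize}
\item Semigroups are finite, commutative and written multiplicatively. Rings are
finite, commutative and unital, and are viewed as multiplicative monoids.
\item $U(S)$ is the unit group of a monoid $S$, and $C_n$ is cyclic of order $n$.
\item $A\cdot B$ is a concatenation, and $g^{[j]}$ is a sequence of $j$ copies of $g$.
\item For $k,n\ge1$, the \textit{cyclic monoid} $C(k,n)$ is
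$\{1,g,\dots,g^{k+n-1}\}$, with $g^{k+n}=g^k$.
\end{itemize}

\section{Previous Results}
We will need two classical theorems about groups.

\begin{theorem}[Gao, 1996 and 2003, \cite{Gao96,Gao03}]\label{gao}
If $G$ is a finite abelian group and $q$ is admissible, then $E_q(G)=q+d(G)$.
\end{theorem}

\begin{theorem}[Olson, 1969, \cite{Olson}]\label{olson}
Let $G=C_{n_1}\times\dots\times C_{n_r}$ with $n_1\mid\dots\mid n_r$. If $G$ is a
$p$-group or $r\le2$, then $d(G)=\sum_i(n_i-1)$.
\end{theorem}

Theorem \ref{gao} says that $\delta$ vanishes on groups. The subject of this paper
is its proposed extension.

\begin{conjecture}[Adhikari, Gao, Wang, 2014, \cite{AGW}]\label{conj}
Every finite commutative semigroup satisfies $E(S)\le D(S)+\kappa(S)-1$, that is,
$\delta(S)\le0$. In particular, equality holds for every finite commutative monoid.
\end{conjecture}

The same paper contains all the partial results that we know of. A semigroup is
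\textit{elementary} if it is the union of its unit group and an ideal of nilpotent
elements. It is \textit{archimedean} if each element divides a power of each other
element.

\begin{theorem}[Adhikari, Gao, Wang, 2014, \cite{AGW}]\label{agw}
We have $\delta(S)\le0$ if $\exp(S)=1$ or if $S$ is elementary. If $S$ is
archimedean, then $\delta(S)\le1$. In that case $\delta(S)\le0$ provided that the
quotient of $S$ by its minimal ideal has nilpotency index at most three.
\end{theorem}

The Davenport constant of semigroups is better understood. Deng \cite{Deng} gave a
formula for $D(R)$, for every finite ring $R$, in terms of subgroups of $U(R)$. It
has the following consequence.

\begin{theorem}[Deng, 2016, \cite{Deng}]\label{deng}
If $R$ has $n_2(R)$ ideals of index two, then $0\le D(R)-D(U(R))\le n_2(R)$.
\end{theorem}

The key idea of \cite[\S7]{Deng} is to keep a minimal subsequence whose product
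has the same stabilizer as the whole product. The remaining terms then behave like
elements of a group. This idea has an earlier form in work of Wang \cite{Wang15}.
Wang \cite{Wang17} also used Sch\"utzenberger groups in the same way to bound
irreducible sequences in arbitrary commutative semigroups.

\section{Summary of New Results}
Our first result computes both sides of Conjecture \ref{conj} for a product of two
cyclic monoids.

\begin{theorem}\label{thmA}
Let $S=C(h,m)\times C(k,n)$ with $\gcd(m,n)=1$, and let $q$ be admissible. Then
\[
  d(S)=\max\{h+k+m+n-2,\ \max(h,k)+mn-1\},\qquad E_q(S)=q+h+k+mn-1 .
\]
Consequently $\delta_q(S)=\min\{h,\ k,\ (m-1)(n-1)\}$.
\end{theorem}

\begin{corollary}\label{corA}
Conjecture \ref{conj} is false, even for monoids of order $12$. Moreover, there
are monoids with only cyclic subgroups for which $D(S)\to\infty$ and
$\delta_q(S)/D(S)\to1/2$, uniformly in the admissible integer $q$.
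\end{corollary}
\begin{proof}
The monoid $C(1,2)\times C(1,3)$ has order $12$, with $\kappa=12$, $D=7$ and
$E=19$. For the second claim take $m=n+1$ and $h=k=n(n-1)$. Then
$\delta_q(S)=n^2-n$ and $D(S)=2n^2$.
\end{proof}

These examples need two coprime periods, and the exponent grows with the error.
Neither feature is necessary.

\begin{theorem}\label{thmB}
For every $n\ge2$ there is a constant $c_n>0$ with the following property. There
are monoids $S$ of exponent $n$, with $d(S)$ arbitrarily large, such that
$\delta_q(S)\ge c_n\,d(S)$ for every admissible $q$.
\end{theorem}

Together with Theorem \ref{agw}, this shows that the conjecture holds for all
semigroups of exponent $n$ if and only if $n=1$. The next theorem shows that the
errors above have the largest possible order of magnitude.

\begin{theorem}\label{thmC}
Let $S$ be a finite commutative semigroup and let $q$ be admissible.
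\begin{enumerate}
\item We have $\delta_q(S)\le d(S)$. In particular, $E(S)\le\kappa(S)+2D(S)-2$.
\item If every subgroup of $S$ is a $p$-group or has rank at most two, and
$q\ge2\abs S D(S)$, then $\delta_q(S)\le D(S)/2$.
\end{enumerate}
\end{theorem}

By Corollary \ref{corA}, the constant $1/2$ in (2) cannot be lowered. For rings,
on the other hand, the conjecture is correct.

\begin{theorem}\label{thmD}
Let $S$ be a monoid in which any two elements that divide each other differ by a
unit factor. Then $\delta_q(S)=0$ for every admissible $q$. In particular,
$E(R)=D(R)+\kappa(R)-1$ for every finite commutative ring $R$.
\end{theorem}

Deng's formula for $D(R)$ therefore also determines $E(R)$. For example,
Theorem \ref{deng} gives $E(R)=D(U(R))+\kappa(R)-1$ whenever $R$ has no ideal of
index two. Finally, the bound for archimedean semigroups in Theorem \ref{agw} is
attained.

\begin{proposition}\label{propE}
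There is an archimedean semigroup of order $47$ with $\delta(S)=1$.
\end{proposition}

We first adapt the stabilizer reduction to subsequences of prescribed length,
which gives Theorems \ref{thmC}(1) and \ref{thmD}. Next we study the effect of
multiplying a monoid by $C(k,n)$. This factor forces the number of terms removed
from the other factor to be divisible by $n$, and it produces the examples of
Theorems \ref{thmA} and \ref{thmB}. Theorem \ref{thmC}(2) comes from applying the
reduction at two consecutive places in a chain of stabilizers.

\section{Stabilizers and Cores}
In this section $S$ is a monoid. This loses nothing for upper bounds. Adjoining
an identity to a semigroup that has none does not change $d(S)$, $\exp(S)$, the
nontrivial subgroups, or the removable subsequences of a given sequence.

Write $a\sim b$ if $a\mid b$ and $b\mid a$. This relation is a congruence on $S$.

\begin{definition}
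The \textit{stabilizer} of $a\in S$ is $\St(a)=\{c\in S: ac\sim a\}$. Let
$\Gamma_a$ be the quotient of $\St(a)$ in which $c$ and $c'$ are identified when
$ac=ac'$. We write $[c]$ for the class of $c$.
\end{definition}

The set $\St(a)$ is a submonoid that contains all divisors of its elements. If
$a\mid b$, then $\St(a)\subseteq\St(b)$. If $a\sim b$, then $\St(a)=\St(b)$ and
$\Gamma_a=\Gamma_b$. The monoid $\Gamma_a$ is the Sch\"utzenberger group of $a$,
and the following lemma is standard.

\begin{lemma}\label{group}
$\Gamma_a$ is a quotient of a subgroup of $S$. In particular,
$\abs{\Gamma_a}\le\abs S$ and $\exp(\Gamma_a)\mid\exp(S)$.
\end{lemma}
\begin{proof}
If $c\in\St(a)$, then $acc'=a$ for some $c'$, and $c'\in\St(a)$. So $\Gamma_a$ is
a group. Let $e$ be an idempotent power of the product of all elements of
$\St(a)$. Every element of $\St(a)$ divides $e$ within $\St(a)$, so $e\St(a)$ is a
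group. It maps onto $\Gamma_a$ because $[e]=1$.
\end{proof}

\begin{lemma}\label{removal}
Let $\pi(A)=a$ and $Z\subseteq A$. If $\pi(A\setminus Z)\sim a$, then every term of
$Z$ lies in $\St(a)$, and $Z$ is removable if and only if $[\pi(Z)]=1$ in $\Gamma_a$.
\end{lemma}
\begin{proof}
Put $b=\pi(A\setminus Z)$. Then $b\pi(Z)=a\sim b$, so $\pi(Z)$ and its divisors lie
in $\St(b)=\St(a)$. Removability means that $b\pi(Z)=b$, which is to say that
$[\pi(Z)]=1$ in $\Gamma_b=\Gamma_a$.
\end{proof}

\begin{definition}
A \textit{core} of $A$ is a subsequence $B$ that is minimal subject to
$\pi(B)\sim\pi(A)$.
\end{definition}

\begin{lemma}\label{core}
Let $\pi(A)=a$, and let $B\subseteq A$ satisfy $\pi(B)\sim a$.
\begin{enumerate}
\item If $A$ is irreducible, then $\abs A\le\abs B+d(\Gamma_a)$.
\item If $q$ is admissible and $\abs A\ge q+\abs B+d(\Gamma_a)$, then $A$ has a
removable subsequence of $q$ terms.
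\item We have $d(\Gamma_a)\le d(S)$. If $B$ is a core, then $\abs B\le d(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every subsequence of $A$ containing $B$ has product $\sim a$. By Lemma
\ref{removal}, the terms of $A\setminus B$ have images in $\Gamma_a$, and any of
them with trivial product there are removable. This gives (1). With Theorem
\ref{gao} and Lemma \ref{group}, it also gives (2).

For (3), any lift to $\St(a)$ of a zero-sum free sequence in $\Gamma_a$ is
irreducible, since we can cancel in $\Gamma_a$. A core is irreducible by minimality.
\end{proof}

Parts (2) and (3) give $E_q(S)\le q+2d(S)$, which is Theorem \ref{thmC}(1).

\section{Proof of Theorem \ref{thmD}}
The argument extends the one given for elementary semigroups in \cite{AGW}. We
already know that $\delta_q(S)\ge0$. Let $A$ have length $q+d(S)$, product $a$ and
core $B$. By Lemma \ref{core}(2), it is enough to prove that
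\[
  \abs B+d(\Gamma_a)\le d(S).
\]
If $c\in\St(a)$, the hypothesis gives a unit $u$ with $ac=au$. So there is a
sequence $X$ of $d(\Gamma_a)$ units whose image in $\Gamma_a$ is zero-sum free. Let
$Z$ be removable from $B\cdot X$. Units do not affect the relation $\sim$, so
$\pi(B\setminus Z)\sim a$. As $B$ is a core, $Z\subseteq X$. Now Lemma
\ref{removal} gives $[\pi(Z)]=1$, so $Z$ is empty. Thus $B\cdot X$ is irreducible,
and the inequality follows.

It is well known that finite rings satisfy the hypothesis. It passes to direct
products, so we may assume that $R$ is local. Suppose that $b=xa$ and $a=yb$. If
$a=0$, then $b=a$. Otherwise $(1-xy)a=0$ shows that $1-xy$ is not a unit. Then
$xy$ is a unit, and so is $x$. \qed

\section{Gluing a Cyclic Monoid}
In $C(k,n)$, for $i<j$, we have $g^i\sim g^j$ exactly when $i\ge k$. We have
$g^i=g^j$ exactly when, in addition, $n\mid j-i$. The group $\Gamma_{g^i}$ is $C_n$
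for $i\ge k$ and is trivial otherwise. In a direct product of monoids, $\sim$,
$\St$ and $\Gamma$ are computed coordinatewise.

Let $M$ be a monoid and $S=M\times C(k,n)$. We identify each factor with its
natural copy in $S$. A term of a sequence in $S$ is \textit{active} if its second
coordinate is not $1$. The following lemma plays the role that \cite[\S8]{Deng}
plays for factors with a zero element.

\begin{lemma}\label{glue}
Let $A$ be a sequence in $S$.
\begin{enumerate}
\item There is a subsequence $B$ of at most $k$ terms such that the second
coordinates of $\pi(B)$ and $\pi(A)$ are related by $\sim$.
\item If $A$ has at least $k+n$ active terms, and at least $n$ of them have first
coordinate $1$, then $A$ is not irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $k$ active terms, or all of them if there are fewer. For (2), some
nonempty subcollection of $n$ such terms has exponent sum divisible by $n$.
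Deleting it leaves at least $k$ active terms, so it is removable.
\end{proof}

\begin{lemma}\label{lower}
Let $W$ be a sequence in $M$ such that no nonempty removable subsequence of $W$ has
length divisible by $n$. Then $E_q(S)\ge q+k+\abs W$ for every admissible $q$.
\end{lemma}
\begin{proof}
Suppose that $Z\cdot g^{[j]}$, with $Z\subseteq W$, has $q$ terms and is removable
from $W\cdot g^{[q+k-1]}$. The second coordinate gives $g^{q+k-1-j}=g^{q+k-1}$, so
$n\mid j$ and $j<q$. Since $n\mid q$, the length $q-j$ of $Z$ is a positive
multiple of $n$. The first coordinate shows that $Z$ is removable from $W$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
Let $x$ generate $C(h,m)$ and let $g$ generate $C(k,n)$. Each $\Gamma_a$ is cyclic
of order dividing $mn$, so $d(\Gamma_a)\le mn-1$.

Apply Lemma \ref{glue}(1) to both factors. Every sequence $A$ then has a
subsequence $B$ with $\abs B\le h+k$ and $\pi(B)\sim\pi(A)$. Hence
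$E_q(S)\le q+h+k+mn-1$ by Lemma \ref{core}(2). Conversely, a nonempty removable
subsequence of $W=x^{[h+mn-1]}$ has length divisible by $m$ and less than $mn$.
Such a length is not divisible by $n$, so Lemma \ref{lower} gives the reverse
inequality.

We turn to $d(S)$. The sequences
\[
  x^{[h+m-1]}\cdot g^{[k+n-1]}\qquad\text{and}\qquad (xg)^{[\max(h,k)+mn-1]}
\]
are irreducible, which proves the lower bound. For the upper bound, assume by
symmetry that $h\ge k$. Let $A$ be irreducible, so that no term of $A$ is $1$.
Suppose that exactly $r$ of its terms have both coordinates different from $1$.
\begin{itemize}
\item If $r\ge h$, then any $h$ of these terms have product $\sim\pi(A)$. Lemma
\ref{core}(1) gives $\abs A\le h+mn-1$.
\item If $r<h$, apply Lemma \ref{glue}(2) to both factors. At most $m-1+h-r$ terms
are powers of $x$, and at most $n-1+\max(k-r,0)$ are powers of $g$. Hence
$\abs A\le h+k+m+n-2$.
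\end{itemize}
The formula for $\delta_q(S)$ follows by subtraction. \qed

\section{Proof of Theorem \ref{thmB}}
Fix a prime $p\mid n$ and put $L=n^5$. Choose $0<\varepsilon\le1/(L+1)$ such that
$(L+1)H(\varepsilon)\le1/2$, where $H$ is the binary entropy function. Let $z$ be a
large integer not divisible by $p$, and set
\[
  k=(L+1)z,\qquad \Omega=\{1,\dots,k\},\qquad V=\mathbb F_p^{4z}.
\]
We write $V$ additively. Given vectors $v_1,\dots,v_k\in V$, put
$v(I)=\sum_{i\in I}v_i$. The first step is a standard second moment argument.

\begin{lemma}\label{random}
If $z$ is large enough, the $v_i$ can be chosen with the following property. For
every $J\subseteq\Omega$ with $\abs J\le\varepsilon k$, there is a set
$Z\subseteq\Omega\setminus J$ of size $z$ which is the one and only nonempty set
$I\subseteq J\cup Z$ with $v(I)=0$.
\end{lemma}
\begin{proof}
Choose the $v_i$ independently and uniformly. Distinct nonempty sets $I,I'$ have
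linearly independent indicator vectors over $\mathbb F_p$, so $(v(I),v(I'))$ is
uniform on $V^2$.

Fix $J$. Since $\abs J\le z$, we can fix $z$ disjoint subsets of $\Omega\setminus J$
of size $L$. A \textit{transversal} is a set consisting of one element from each.
Let $X$ count the transversals $Z$ with $v(Z)=0$. Its mean is
$\mu=L^zp^{-4z}\ge2^z$, and its variance is at most $\mu$ by pairwise independence.
So $\Pr(X\le\mu/2)\le4\cdot2^{-z}$.

Let $Y$ count the pairs $(Z,I)$ where $Z$ is a transversal,
$\emptyset\ne I\subseteq J\cup Z$, $I\ne Z$ and $v(Z)=v(I)=0$. Its mean is at most
$L^z4^zp^{-8z}\le4^{-z}\mu$. So $\Pr(Y\ge\mu/2)\le2\cdot4^{-z}$.

If $X>Y$, a suitable $Z$ exists. Thus $J$ fails with probability at most
$6\cdot2^{-z}$. There are at most $2^{H(\varepsilon)k}\le2^{z/2}$ sets $J$, and a
union bound finishes the proof.
\end{proof}

\subsection{The monoid}
Fix such vectors. Call $I\subseteq\Omega$ \textit{full} if $\Omega\setminus I$ has
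no nonempty subset $I'$ with $v(I')=0$ and $p\mid\abs{I'}$. The set $\Omega$ is
full, and a superset of a full set is full. The empty set is not full, by Theorem
\ref{olson} applied to the $k>(p-1)(4z+1)$ vectors $(v_i,1)\in V\times\mathbb F_p$.

In the free commutative monoid on $\Omega$, the monomials that are not squarefree
or have full support form an ideal. Let $Q$ be the quotient obtained by collapsing
this ideal to an absorbing element $\infty$. The other elements of $Q$ are the sets
that are not full. The product of two sets is their union if they are disjoint and
the union is not full, and is $\infty$ otherwise. Put
\[
  M=\{(I,v(I)): I\text{ not full}\}\cup(\{\infty\}\times V)\subseteq Q\times V,
  \qquad S=M\times C(k,n).
\]
Then $M$ is a monoid of exponent $p$, so $\exp(S)=n$. Also $d(S)\ge k$.

Let $x_i\in M$ have as coordinates the image of $i$ in $Q$ and the vector $v_i$.
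The $Q$-coordinate of $\prod_{i\in I}x_i$ is $\infty$ exactly when $I$ is full.
Suppose that the terms indexed by a nonempty set $Z$ are removable from
$W=(x_1,\dots,x_k)$. Then $\Omega\setminus Z$ is full and $v(Z)=0$, so
$p\nmid\abs Z$ and hence $n\nmid\abs Z$. By Lemma \ref{lower},
\begin{equation}\label{Ebig}
  E_q(S)\ge q+2k .
\end{equation}

\subsection{Its Davenport constant}
Let $A$ be an irreducible sequence in $S$ with product $a$. We claim that
\begin{equation}\label{dsmall}
  \abs A\le2k-\tfrac12\varepsilon k+n .
\end{equation}

Suppose first that some one or two terms of $A$ have a product with $Q$-coordinate
$\infty$. Together with the terms from Lemma \ref{glue}(1), they form a subsequence
$B$ with $\abs B\le k+2$ and $\pi(B)\sim a$. The group $\Gamma_a$ is $V$ or
$V\times C_n$. Any $nD(V)$ elements of $V\times C_n$ contain $n$ disjoint nonempty
subsequences that are zero-sum in $V$, and some nonempty union of these is
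zero-sum in $C_n$ as well. So $d(\Gamma_a)<nD(V)\le4n^2z$. Lemma \ref{core}(1)
gives $\abs A\le k+1+4n^2z$. This implies \eqref{dsmall}, because
$k-\varepsilon k\ge n^5z\ge8n^2z$.

Otherwise, the $Q$-coordinates of the terms of $A$ are pairwise disjoint sets. At
most $k$ of these sets are nonempty, and the other terms are powers of $g$. By
Lemma \ref{glue}(2), $A$ has fewer than $k+n$ active terms.

Let $A_0$ consist of the terms that are not active. Their sets are nonempty, since
no term of $A$ is $1$. Let $J$ be the set of $i\in\Omega$ such that $\{i\}$ is not
the set of a term of $A_0$. Then $A_0$ contains $x_i$ for each $i\notin J$. Each of
its other terms uses at least two elements of $J$, so
\[
  \abs{A_0}\le k-\tfrac12\abs J .
\]
Suppose that $\abs J\le\varepsilon k$, and take $Z$ from Lemma \ref{random}. Since
$p\nmid z$, the set $\Omega\setminus(J\cup Z)$ is full. So deleting the terms $x_i$
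with $i\in Z$ from $A$ leaves the $Q$-coordinate of the product equal to $\infty$.
It does not change the other coordinates, because $v(Z)=0$. This contradicts
irreducibility. Hence $\abs J>\varepsilon k$, and \eqref{dsmall} follows.

By \eqref{Ebig} and \eqref{dsmall}, we have $\delta_q(S)\ge\frac12\varepsilon k-n$
and $k\le d(S)\le2k+n$. For large $z$ this proves the theorem with
$c_n=\varepsilon/5$. \qed

\section{Proof of Theorem \ref{thmC}}
It remains to prove (2). As before, we adjoin an identity if necessary. Put
$d=d(S)$ and $\ell=E_q(S)-q-1$. We may assume that $\ell\ge d$, and part (1) gives
$\ell<2d$. Our goal is the inequality
\begin{equation}\label{goal}
  2(\ell-d)+1\le d ,
\end{equation}
which says that $\delta_q(S)=\ell+1-d\le D(S)/2$.

Choose a sequence $A$ of length $q+\ell$ with no removable subsequence of $q$
terms, and put $a=\pi(A)$. Some element $g$ occurs in $A$ with multiplicity
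$t\ge q/\abs S>2d$. Write $A=W\cdot g^{[t]}$. The sequence $g^{[t]}$ is not
irreducible, so Lemma \ref{removal} gives $g\in\St(g^t)\subseteq\St(a)$. From now
on, brackets denote classes in $\Gamma_a$.

\subsection{Translating by $g$}
As in Gao's proof for groups, we translate the terms by the most frequent one.
Call $W'\subseteq W$ \textit{good} if
\[
  \pi(W')g^t\sim a\qquad\text{and}\qquad\prod_{w\in W\setminus W'}[w][g]^{-1}=1 .
\]
By Lemma \ref{removal}, the first condition ensures that the second makes sense.
The sequence $W$ itself is good. Fix a shortest good $W'$, and let $h=\abs{W'}$.

\begin{lemma}\label{short}
We have $h\le d$.
\end{lemma}
\begin{proof}
Let $s=g^{\exp(S)-1}$, so that $s\in\St(g^t)$ and $[s]=[g]^{-1}$. If $h>d$, then the
sequence $(ws)_{w\in W'}$ has a removable subsequence indexed by some nonempty
$Z\subseteq W'$. Put $c=\pi(W')s^h=\pi(W'\setminus Z)s^{h-\abs Z}$. Then
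\[
  \pi(W'\setminus Z)g^t\sim cg^t\sim\pi(W')g^t\sim a .
\]
Also $c\prod_{w\in Z}ws=c$ and $c\mid a$, so $\prod_{w\in Z}[w][g]^{-1}=1$. Thus
$W'\setminus Z$ is good, a contradiction.
\end{proof}

Since $0\le\ell-h\le t$, the sequence $W'\cdot g^{[\ell-h]}$ is a subsequence of
$A$. Its complement has $q$ terms. Their product in $\Gamma_a$ is
$[g]^q\prod_{w\in W\setminus W'}[w][g]^{-1}=1$. They are not removable, so Lemma
\ref{removal} gives $\pi(W')g^{\ell-h}\not\sim a$.

Let $k\ge0$ be least such that $\pi(W')g^k\sim a$. Since $g\in\St(a)$, the same
relation holds for all larger exponents. Therefore
\begin{equation}\label{kbig}
  \ell-d+1\le\ell-h+1\le k\le t .
\end{equation}

\subsection{The preceding stabilizer}
Put $b=\pi(W')g^{k-1}$. Then $b\not\sim a$ and $bg\sim a$, so
$\St(b)\subseteq\St(a)$ and $g\notin\St(b)$. Let $K$ be the image of $\St(b)$ in
$\Gamma_a$, and let $G$ be the subgroup generated by $K$ and $[g]$. We bound $d(G)$
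from both sides.

\begin{lemma}\label{Gbig}
We have $d(G)\ge\ell-d$.
\end{lemma}
\begin{proof}
Let $Y$ be the complement of a core in $W'\cdot g^{[k-1]}$. Its terms lie in
$\St(b)$, so none of them is $g$, and $Y\subseteq W'$. By Lemma \ref{core}(3) and
\eqref{kbig},
\[
  \abs Y\ge h+k-1-d\ge\ell-d .
\]
For every $Z\subseteq Y$ we have $\pi(W'\setminus Z)g^{k-1}\sim b$, and hence
$\pi(W'\setminus Z)g^t\sim a$. Since $W'$ is a shortest good sequence, the sequence
$([w][g]^{-1})_{w\in Y}$ must be zero-sum free in $G$.
\end{proof}

\begin{lemma}\label{Gsmall}
We have $k+d(G)\le d$.
\end{lemma}
\begin{proof}
Let $r=\exp(G)$. We first choose $u\in\St(b)$ such that $y=[gu]$ has order $r$,
working one prime $p$ at a time. If the $p$-component of $[g]$ has the largest
possible order in $G$, let the $p$-component of $[u]$ be trivial. Otherwise $K$
contains a $p$-element of that order, and we take it as the $p$-component of $[u]$.

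The group $K$ maps onto $G/\langle y\rangle$. So there is a sequence $X$ in
$\St(b)$, of length $d(G/\langle y\rangle)$, whose image in $G/\langle y\rangle$ is
zero-sum free. We claim that
\[
  A'=(gu)^{[k+r-1]}\cdot X
\]
is irreducible. All its terms lie in $\St(a)$, so a nonempty removable subsequence
$Z$ has trivial product in $G$. Then $Z$ contains no term of $X$, and it contains at
least $r$ copies of $gu$. Consequently $\pi(A')=g^iu'$ with $i\le k-1$ and
$u'\in\St(b)$. It follows that $\pi(W')\pi(A')$ divides $bu'$, and $bu'\sim b$. On
the other hand, $\pi(W')\pi(A')$ is $\pi(W')g^k$ times an element of $\St(a)$, so it
is $\sim a$. This gives $a\mid b$, contrary to $b\not\sim a$.

Thus $d\ge k+r-1+d(G/\langle y\rangle)$. By Lemma \ref{group} and our hypothesis,
$G$ is a $p$-group or has rank at most two. A cyclic subgroup of maximal order is a
direct factor, so Theorem \ref{olson} gives $d(G)=r-1+d(G/\langle y\rangle)$.
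\end{proof}

Combining \eqref{kbig} with Lemmas \ref{Gbig} and \ref{Gsmall} proves
\eqref{goal}. \qed

\section{Proof of Proposition \ref{propE}}
Start with the free commutative semigroup on $x$ and $g$. Identify two monomials
that do not divide $x^5g^6$ whenever their $x$-exponents agree modulo $2$ and their
$g$-exponents agree modulo $3$. The quotient $S$ consists of the $41$ nonconstant
divisors of $x^5g^6$ and an ideal $K\simeq C_6$. Every element has a power in $K$,
so $S$ is archimedean. We have $\abs S=47$, $\exp(S)=6$ and $\kappa(S)=48$.

The sequence $x^{[5]}\cdot g^{[6]}$ is irreducible. We show that every irreducible
sequence $A$ has at most $11$ terms.
\begin{itemize}
\item If $\pi(A)\notin K$, this is clear.
\item Suppose that some term lies in $K$, or that the $x$-exponents add up to at
least $6$. Then a subsequence of at most $6$ terms has product in $K$. Lemma
\ref{core}(1) gives $\abs A\le6+5$.
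\item Otherwise at most $5$ terms involve $x$, and the $g$-exponents add up to at
least $7$. Any two powers of $x$ in $A$ would contain a nonempty removable
subsequence, so there is at most one. If $10$ terms involved $g$, three of them would
be powers of $g$, and these would contain a nonempty removable subsequence. So
$\abs A\le1+9$.
\end{itemize}
Hence $d(S)=11$.

Now consider $x^{[5]}\cdot g^{[54]}$, which has length $\kappa(S)+d(S)$ and product
in $K$. If $x^{[i]}\cdot g^{[48-i]}$ is removable, then $i$ is divisible by $2$ and
by $3$, so $i=0$. But then the remaining product is $x^5g^6\notin K$. Thus
$\delta(S)\ge1$, and equality holds by Theorem \ref{agw}. \qed

\section{Further Direction}
\subsection{The optimal constant}
Corollary \ref{corA} and Theorem \ref{thmC}(1) show that
\[
  \tfrac12\le\sup_S\frac{\delta(S)}{D(S)}\le1 .
\]
We have not determined this supremum. Theorem \ref{thmC}(2) gives the upper bound
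$1/2$ only when $q$ is large and the subgroups are restricted. The size of $q$ is
used to find an element of high multiplicity, and the restriction on subgroups is
used in the last step of Lemma \ref{Gsmall}.

\begin{question}
Is $\delta(S)\le D(S)/2$ for every finite commutative semigroup?
\end{question}

\subsection{Fixed exponent}
By Theorems \ref{thmB} and \ref{thmC}, the largest error for each exponent $n\ge2$
has order $D(S)$. The constant $c_n$ produced by our construction is very small.

\begin{question}
For fixed $n\ge2$, what is the limit superior of $\delta(S)/D(S)$ as
$D(S)\to\infty$ among semigroups of exponent $n$?
\end{question}

\end{document}
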